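\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\DeclareMathOperator{\gr}{Graph}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\sur}{sur}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{mono}{Monotonicity theorem}
\newtheorem*{cells}{Cell decomposition theorem}
\newtheorem*{choice}{Definable choice theorem}

\begin{document}

\title{A Short Proof of the Sard Theorem\\ for Tame Set-Valued Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ioffe proved that the critical values of a tame set-valued mapping
from $\R^n$ into $\R^m$ with locally closed graph form a
$\sigma$-porous set, which is definable and of dimension less than
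$m$ when the mapping is definable. We deduce this from the fact that
a bounded definable curve $x(t)$ has speed at most $1/t$ for small
$t>0$. The only theorems quoted in the proof are monotonicity, cell
decomposition and definable choice. Whitney stratifications, the
classical Sard theorem and the regularity criteria of variational
analysis are not used, nor is the closedness assumption. A variant of
the argument covers asymptotically critical values of semialgebraic
set-valued mappings.
\end{abstract}

\section{Introduction.}

By Sard's theorem \cite{Sard}, almost every point of $\R^m$ is a
regular value of a sufficiently smooth mapping $F:\R^n\to\R^m$. Thus
for almost every $y$ the solutions of $F(x)=y$ survive a small change
of $y$, and move by an amount comparable to that change. Whitney's
example \cite{Wh} shows that one continuous derivative is not enough
for this. Smoothness can, however, be traded for tameness.
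Kurdyka, Orro and Simon \cite{KOS} proved a Sard theorem for
generalized critical values of semialgebraic $C^1$ mappings, and
Bolte, Daniilidis and Lewis \cite{BDL} proved one for nonsmooth
subanalytic functions. Ioffe \cite{I07} then obtained the following
result for set-valued mappings. The terms are explained in \S\S2
and 3.

\begin{theorem}
Let $F:\R^n\rra\R^m$ be a tame set-valued mapping. Then the critical
values of $F$ form a $\sigma$-porous\footnote{We call $W\subset\R^m$
\emph{porous} if there is a $\theta>0$ such that, for all $a\in W$ and
all $r>0$, the ball of radius $r$ about $a$ contains a ball of radius
$\theta r$ disjoint from $W$. Countable unions of such sets are
\emph{$\sigma$-porous}. Both properties pass to subsets.} set of
Lebesgue measure zero. If $F$ is definable, they form a definable set
of dimension at most $m-1$.
\end{theorem}

In \cite{I07} the graph is also assumed to be locally closed. We have
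left this hypothesis out, since our proof has no use for it.

The original proof is an induction on dimension. It applies the
classical Sard theorem on cells, and deals with their boundaries by
means of the slope criterion for regularity, a uniform integrability
lemma and perturbation estimates. The simplest earlier proof known to
us is the one found by Ioffe shortly afterwards \cite{I08}; see
\cite{BDLS} for the case of functions and \cite[\S3]{DD} for a concise
version. There one takes a Whitney stratification of the graph, uses
the coderivative criterion \cite[Theorem 9.40]{RW} to see that a
critical value of $F$ is a critical value of the projection of some
stratum, and applies Sard's theorem to the strata. That argument also
covers stratifiable graphs which are not tame. But it rests on three
substantial theorems, and the first of them, the existence of definable
Whitney stratifications, is itself built on the basic theory of
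o-minimal structures.

The proof below needs only that basic theory, and it never decomposes
the graph. Suppose that at every point of a segment $y+te$, $0<t<a$,
the fibre $F^{-1}(y+te)$ moves faster than $1/t$. Choose definably in
each fibre a point $x(t)$ which witnesses this, by being far from some
later fibre. The later fibre contains a point of the same curve, so
the curve must move faster than $1/t$ as well. A bounded definable
curve cannot do so. Using the coordinate directions one at a time, we
conclude that for a bounded graph the fibres depend on $y$ in a locally
Lipschitz way outside a set of lower dimension. Regularity then
follows from its definition.

Several ingredients have a history. Selecting a definable curve of
worst points and using its finite length is Kurdyka's talweg argument
\cite{K98}. Its closest relative to our Proposition 3 is due to
Daniilidis and Drusvyatskiy \cite[\S4]{DD}, who apply it to the
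coderivative norm of a one-parameter family of sets. They take the
set-valued Sard theorem as an input, to know that this norm is finite,
and they compare it with the speed of the curve through a Whitney
stratification. Definable choice and bounds on variation coming from
monotonicity also appear in \cite{I07}. The generic Lipschitz behavior
of fibres is known: Daniilidis and Pang \cite{DP} derive it from the
theorem of \cite{I08}, and Valette \cite{V} proves results on
bi-Lipschitz triviality with respect to parameters. What we add is the
observation that the talweg argument needs no such input when it is
applied to difference quotients of the distance between fibres, and
that it then yields the whole of Theorem 1.

Sections 2 and 3 contain the definitions and the three quoted theorems.
The proof occupies \S\S4 and 5, its main point being Proposition 3.
In \S6, which is not needed for Theorem 1, we record two further
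consequences of the argument.

\section{Rate of surjection and critical values.}

All norms are Euclidean, $(\cdot|\cdot)$ is the inner product, and $B$
is the closed unit ball of the space at hand. We write $d(x,S)$ for the
distance from $x$ to $S$, with $d(x,\emptyset)=\infty$, and we put
$\sup\emptyset=0$. The \emph{fibres} of $F:\R^n\rra\R^m$ are the sets
$F^{-1}(y)=\{x:\ y\in F(x)\}$.

We use the definitions of \cite{I07}. For $(x,y)\in\gr F$ and $\la>0$
let
\[
\Sur F(x,y)(\la)=\sup\{r\ge0:\ y+rB\subset F(x+\la B)\}.
\]
The \emph{rate of surjection} at $(\xb,\yb)\in\cl(\gr F)$ is
\[
\sur F(\xb|\yb)=
\liminf_{\substack{(x,y,\la)\to(\xb,\yb,+0)\\ (x,y)\in\gr F}}
\frac1\la\Sur F(x,y)(\la).
\]
At a point of the graph, positivity of this rate is equivalent to
metric regularity (see \cite{I00}). We call $\yb$ a \emph{critical
value} of $F$ if $\sur F(\xb|\yb)=0$ for some $\xb$ with
$(\xb,\yb)\in\cl(\gr F)$. This includes both the ``proper'' and the
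``generalized'' critical values of \cite{I07}.

We compare two fibres by their one-sided Hausdorff distance, truncated
at $1$:
\[
\rho(y,v)=\sup_{x\in F^{-1}(y)}\min\{1,\ d(x,F^{-1}(v))\}.
\]
Thus $\rho(y,y)=0$, and if $\rho(y,v)<\la\le1$, then every point of
$F^{-1}(y)$ is at distance less than $\la$ from some point of
$F^{-1}(v)$. We have
\begin{equation}\label{tri}
\rho(y,w)\le\rho(y,v)+\rho(v,w).
\end{equation}
This is trivial if the right side is at least $1$, and otherwise
follows by using the preceding remark twice. Finally, for $e\in\R^m$ we
put
\[
L_e(y)=\sup_{h>0}\frac{\rho(y,y+he)}{h}\ \in[0,\infty].
\]
Only the $2m$ coordinate directions $e\in E=\{\pm e_1,\dots,\pm e_m\}$
will be needed.

\section{Definable and tame sets.}

An \emph{o-minimal structure} containing addition and multiplication
assigns to each $n$ a Boolean algebra of subsets of $\R^n$, called
\emph{definable} sets, with the following properties. Semialgebraic
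sets are definable; Cartesian products and coordinate projections of
definable sets are definable; and every definable subset of $\R$ is a
finite union of points and intervals. We fix such a structure. A set is
\emph{tame} if it meets every bounded definable set in a definable set.
A mapping, set-valued or not, is called definable or tame according to
its graph.

Two consequences of the axioms will be used. First, a set described by
a first-order formula in definable sets is definable. So derivatives of
definable functions are definable, and if $F$ is definable, then so are
$\rho$, the set $\{L_e<\infty\}$ and the restriction of $L_e$ to that
set. Secondly,
\begin{itemize}
\item[$(*)$] a definable subset of $\R$ either contains some interval
$(0,a)$, $a>0$, or is disjoint from some such interval.
\end{itemize}

We quote three textbook theorems; see \cite{vdD} or \cite[\S4]{DM}.

\begin{mono}
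A definable function $(0,a)\to\R$ is $C^1$ and monotone (possibly
constant) on $(0,\delta)$ for some $\delta>0$.
\end{mono}

\begin{cells}
Let $f_i:A_i\to\R$, $A_i\subset\R^m$, be finitely many definable
functions. Then $\R^m$ can be partitioned into finitely many
$C^1$-cells so that each $A_i$ is a union of cells and $f_i$ is
continuous on every cell contained in $A_i$.
\end{cells}

All we need to know about a $C^1$-cell is that it is a definable
embedded $C^1$-submanifold of $\R^m$, hence either an open set or a
manifold of dimension less than $m$. The \emph{dimension} of a
definable set is the largest dimension of a cell contained in it.

\begin{choice}
If $S:A\rra\R^k$ is definable and has nonempty values, there is a
definable mapping $s:A\to\R^k$ with $s(t)\in S(t)$ for all $t\in A$.
\end{choice}

\section{Four preliminary propositions.}

The first proposition holds for an arbitrary $F$. Cubes always have
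their edges parallel to the axes.

\begin{proposition}
Let $Q\subset\R^m$ be an open cube, let $0<c<\infty$, and suppose that
$L_e\le c$ on $Q$ for all $e\in E$. Then, with $K=c\sqrt m$,
\begin{equation}\label{lip}
\rho(y,v)\le K\|v-y\|\qquad\text{for all } y,v\in Q,
\end{equation}
and $Q$ contains no critical value of $F$.
\end{proposition}

\begin{proof}
Pass from $y$ to $v$ by changing one coordinate at a time. The
intermediate points lie in $Q$, so \eqref{tri} gives
$\rho(y,v)\le c\sum_j|v_j-y_j|\le K\|v-y\|$.

Let $(\xb,\yb)\in\cl(\gr F)$ with $\yb\in Q$. Take $(x,y)\in\gr F$ with
$y$ close to $\yb$, and a small $\la\in(0,1)$. Every $v$ with
$\|v-y\|<\la/K$ lies in $Q$, so that $\rho(y,v)<\la$ and
$v\in F(x+\la B)$. Hence $\Sur F(x,y)(\la)\ge\la/K$, and
$\sur F(\xb|\yb)\ge1/K$.
\end{proof}

\begin{proposition}
Let $x:(0,a)\to\R^n$ be bounded and definable. Then on some interval
$(0,\delta)$, $0<\delta\le a$, the curve is $C^1$ and
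$\|\dot x(t)\|\le1/t$.
\end{proposition}

\begin{proof}
Near $0$ each coordinate of $x$ is $C^1$, monotone and bounded. So
$\|\dot x\|$ is integrable near $0$, whereas $1/t$ is not. The
definable set $\{t:\ \|\dot x(t)\|>1/t\}$ therefore contains no
interval $(0,\delta)$, and by $(*)$ it is disjoint from one.
\end{proof}

\begin{proposition}
Let $\gr F$ be bounded and definable, and let $y,e\in\R^m$. Then
$L_e(y+te)\le1/t$ for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Otherwise, by $(*)$, we have $L_e(y+te)>1/t$ for all $t$ in some
interval $(0,a)$. This means that for each such $t$ there are $x$ and
$h>0$ with
\begin{equation}\label{witness}
x\in F^{-1}(y+te),\qquad
\frac ht<\min\bigl\{1,\ d\bigl(x,F^{-1}(y+(t+h)e)\bigr)\bigr\}.
\end{equation}
Choose $x=x(t)$ and $h=h(t)$ definably. The curve $x(\cdot)$ is
bounded, so Proposition 2 provides a $\delta$. Fix $t=\delta/2$ and
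$h=h(t)$. By \eqref{witness}, $h<t$, so $t+h<\delta$. Now $x(t+h)$ is a
point of $F^{-1}(y+(t+h)e)$, and \eqref{witness} gives
\[
\frac ht<\|x(t+h)-x(t)\|\le\int_t^{t+h}\frac{ds}{s}\le\frac ht,
\]
a contradiction.
\end{proof}

The last proposition is a standard fact, proved here for completeness.

\begin{proposition}
A $C^1$-submanifold $M\subset\R^m$ of dimension less than $m$ is
$\sigma$-porous and has measure zero.
\end{proposition}

\begin{proof}
Each $p\in M$ has a neighborhood $W$ in $M$ which is the graph of a
$\frac14$-Lipschitz mapping over a ball of the tangent space at $p$.
Countably many such sets cover $M$, and each is null by Fubini's
theorem. If $\nu$ is a unit normal at $p$, then
$(\nu|b-a)\le\frac14\|b-a\|$ for $a,b\in W$. Let $a\in W$ and $r>0$.
Every $b$ in the ball $a+\frac r2\nu+\frac r4B$ satisfies $\|b-a\|<r$
and $(\nu|b-a)\ge r/4$, hence is not in $W$. So $W$ is porous, with
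$\theta=1/4$.
\end{proof}

\section{Proof of Theorem 1.}

\noindent{\bf Step 1.} Suppose first that $\gr F$ is bounded and
definable. Partition $\R^m$ into finitely many $C^1$-cells so that on
each cell each function $L_e$, $e\in E$, is either identically $\infty$
or finite and continuous. On an open cell, Proposition 3 excludes the
first alternative. Thus every point of an open cell lies in an open
cube on which all these functions are bounded, and by Proposition 1 it
is not a critical value. So the critical values lie in finitely many
cells of dimension less than $m$.

\medskip

\noindent{\bf Step 2.} Let $F$ be tame. For $N=1,2,\dots$ let $F_N$ be
the mapping whose graph is $\{(x,y)\in\gr F:\ \|(x,y)\|<N\}$, a bounded
definable set. Let $(\xb,\yb)\in\cl(\gr F)$ and $N>\|(\xb,\yb)\|$. The
graph of $F_N$ is contained in that of $F$ and coincides with it near
$(\xb,\yb)$, so $\sur F_N(\xb|\yb)\le\sur F(\xb|\yb)$. Hence every
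critical value of $F$ is a critical value of some $F_N$. By Step 1 the
critical values of $F$ lie in countably many cells of dimension less
than $m$. By Proposition 4 they form a $\sigma$-porous set of measure
zero.

\medskip

\noindent{\bf Step 3.} Let $F$ be definable. A point $\yb$ is a
critical value exactly when
\begin{multline*}
\exists\,\xb\ \ \forall\,\ep>0\ \ \exists\,(x,y)\in\gr F\ \
\exists\,\la\in(0,\ep)\ \ \exists\,v\in y+\ep\la B\\
\bigl[\,\|(x,y)-(\xb,\yb)\|<\ep\ \text{ and }\ v\notin F(x+\la B)\,\bigr].
\end{multline*}
So the set of critical values is definable. It has measure zero by
Step 2, hence contains no open cell, and its dimension is at most
$m-1$. \qed

\section{Two corollaries of the argument.}

Step 1 gives more than the absence of critical values. It contains the
following form of the generic Lipschitz continuity of fibres (compare
\cite{DP,V}).

\begin{theorem}
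Let $\gr F$ be bounded and definable. Then every point of $\R^m$
outside a definable set of dimension less than $m$ has a neighborhood
on which the fibres $F^{-1}(y)$ are either all empty, or all nonempty
and Lipschitz in $y$ for the Hausdorff distance.
\end{theorem}

\begin{proof}
By Step 1, each point of an open cell lies in an open cube $Q$ on which
\eqref{lip} holds. Shrink $Q$ until its diameter is less than $1/K$.
Then $\rho<1$ on $Q\times Q$. So if one fibre over $Q$ is nonempty, all
are, and the Hausdorff distance between $F^{-1}(y)$ and $F^{-1}(v)$ is
$\max\{\rho(y,v),\rho(v,y)\}\le K\|v-y\|$.
\end{proof}

For semialgebraic mappings the same method controls unbounded fibres.
A point $\yb$ is an \emph{asymptotically critical value} of $F$ if
there are $(x^k,y^k)\in\gr F$ with $\|x^k\|\to\infty$, $y^k\to\yb$ and
$\|x^k\|\sur F(x^k|y^k)\to0$. The next result is due to Kurdyka, Orro
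and Simon \cite{KOS} for $C^1$ mappings (another proof is in
\cite{VV}), and to Ioffe \cite[Theorem 3]{I07} for set-valued mappings
with locally closed graph.

\begin{theorem}
The asymptotically critical values of a semialgebraic mapping
$F:\R^n\rra\R^m$ form a closed semialgebraic set of dimension less than
$m$.
\end{theorem}

\begin{proof}
The set is closed by a diagonal argument, and semialgebraic because it
is described by a first-order formula. To bound its dimension, put
\[
\tilde\rho(y,v)=\sup_{x\in F^{-1}(y)}
\min\Bigl\{1,\ \frac{d(x,F^{-1}(v))}{1+\|x\|}\Bigr\},\qquad
\tilde L_e(y)=\sup_{h>0}\frac{\tilde\rho(y,y+he)}{h}.
\]
Since $\|u-x\|\le1+\|x\|$ implies $1+\|u\|\le2(1+\|x\|)$, the proof of
\eqref{tri} gives
\begin{equation}\label{tri2}
\tilde\rho(y,w)\le\tilde\rho(y,v)+2\tilde\rho(v,w).
\end{equation}

By Puiseux's theorem, a semialgebraic curve $x:(0,a)\to\R^n$ is given
near $0$ by a convergent series $\sum_{k\ge k_0}b_kt^{k/p}$, with
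integers $k_0$ and $p\ge1$. So either it vanishes near $0$, or
$x(t)=t^q(b+o(1))$ and $\dot x(t)=O(t^{q-1})$ for some rational $q$ and
some $b\ne0$. In both cases there is a $C$ such that, for small $t$,
\begin{equation}\label{puiseux}
\|x(t+h)-x(t)\|\le C\|x(t)\|\,h/t\qquad(0<h<t).
\end{equation}

We claim that $\tilde L_e(y+te)\le t^{-2}$ for all small $t>0$, for any
given $y$ and $e$. If not, we choose as in Proposition 3 semialgebraic
$x(t)\in F^{-1}(y+te)$ and $h=h(t)>0$ such that, for small $t$,
\[
h<t^2\qquad\text{and}\qquad
\frac h{t^2}<\frac{\|x(t+h)-x(t)\|}{1+\|x(t)\|}.
\]
By \eqref{puiseux} this gives $1/t<C$ for all small $t$, which is
absurd.

As in Step 1, every point outside a semialgebraic set of dimension less
than $m$ now lies in an open cube $Q$ on which all $\tilde L_e$,
$e\in E$, are bounded by some $c>0$. Changing one coordinate at a time
and using \eqref{tri2}, we get $\tilde\rho(y,v)\le K\|v-y\|$ for
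$y,v\in Q$, with $K=2c\sqrt m$. Hence $v\in F(x+\la B)$ whenever
$y\in F(x)$, $y,v\in Q$ and $K(1+\|x\|)\|v-y\|<\la<1$. It follows that
\[
(1+\|x\|)\sur F(x|y)\ge1/K\qquad
\text{for all }(x,y)\in\gr F\text{ with }y\in Q,
\]
so $Q$ contains no asymptotically critical value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL}
J. Bolte, A. Daniilidis and A. Lewis, A nonsmooth Morse--Sard theorem
for subanalytic functions, {\it J. Math. Anal. Appl.} {\bf 321} (2006),
729--740.

\bibitem{BDLS}
J. Bolte, A. Daniilidis, A. Lewis and M. Shiota, Clarke subgradients of
stratifiable functions, {\it SIAM J. Optim.} {\bf 18} (2007), 556--572.

\bibitem{DD}
A. Daniilidis and D. Drusvyatskiy, Sweeping by a tame process,
arXiv:1412.8581.

\bibitem{DP}
A. Daniilidis and C.H.J. Pang, Continuity of set-valued maps revisited
in the light of tame geometry, arXiv:0905.0373.

\bibitem{vdD}
L. van den Dries, {\it Tame Topology and O-minimal Structures},
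Cambridge Univ. Press 1998.

\bibitem{DM}
L. van den Dries and C. Miller, Geometric categories and o-minimal
structures, {\it Duke Math. J.} {\bf 84} (1996), 497--540.

\bibitem{I00}
A.D. Ioffe, Metric regularity and subdifferential calculus, {\it
Russian Math. Surveys} {\bf 55} (2000), 501--558.

\bibitem{I07}
A.D. Ioffe, A Sard theorem for tame set-valued mappings, {\it J. Math.
Anal. Appl.} {\bf 335} (2007), 882--901. Numbering refers to
arXiv:math/0607697.

\bibitem{I08}
A.D. Ioffe, Critical values of set-valued maps with stratifiable
graphs. Extensions of Sard and Smale--Sard theorems, {\it Proc. Amer.
Math. Soc.} {\bf 136} (2008), 3111--3119.

\bibitem{K98}
K. Kurdyka, On gradients of functions definable in o-minimal
structures, {\it Ann. Inst. Fourier} {\bf 48} (1998), 769--783.

\bibitem{KOS}
K. Kurdyka, P. Orro and S. Simon, Semialgebraic Sard theorem for
generalized critical values, {\it J. Differential Geom.} {\bf 56}
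(2000), 67--92.

\bibitem{RW}
R.T. Rockafellar and R.J.-B. Wets, {\it Variational Analysis}, Springer
1998.

\bibitem{Sard}
A. Sard, The measure of the critical values of differentiable maps,
{\it Bull. Amer. Math. Soc.} {\bf 48} (1942), 883--890.

\bibitem{VV}
A. Valette and G. Valette, A generalized Sard theorem on real closed
fields, arXiv:1503.04300.

\bibitem{V}
G. Valette, Regular vectors and bi-Lipschitz trivial stratifications in
o-minimal structures, arXiv:2110.05759.

\bibitem{Wh}
H. Whitney, A function not constant on a connected set of critical
points, {\it Duke Math. J.} {\bf 1} (1935), 514--517.

\end{thebibliography}
\end{document}
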